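\documentclass[11pt]{article}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{mainremark}{Remark}

\renewcommand\geq{\geqslant}
\renewcommand\leq{\leqslant}
\renewcommand\P{\mathbb P}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Q{\mathbb Q}
\newcommand\calx{\mathcal X}
\newcommand\calk{\mathcal K}
\newcommand\calu{\mathcal U}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title{Nagata's inequality on open sets of planar point configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

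\begin{abstract}
Nagata proved that a plane curve with multiplicity at least $m$ at $k^2$ very general points has degree at least $km$. We show that this holds, for all $m$ at once, at every configuration in a non-empty open set in the classical topology. In particular it holds for a positive proportion of configurations with integer coordinates. The reason is a general openness theorem: the fibre class of a Lefschetz fibration on a complex projective surface stays nef under all small projective deformations.
\end{abstract}

\section{Introduction}

Interpolation problems in the plane are conveniently expressed through symbolic powers. If $I$ is the ideal of a finite set $Z\subset\P^2$, then the initial degree $\alpha(mZ)=\alpha(I^{(m)})$ is the least degree of a curve with multiplicity at least $m$ at all points of $Z$. Nagata conjectured that
\begin{equation}\label{eq:nagata}
\alpha(mZ)\geq m\sqrt r\qquad\mbox{for all } m\geq1,
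\end{equation}
even with strict inequality, when $Z$ consists of $r\geq 10$ very general points. He proved this for $r=k^2$ in \cite{Nag59}. The remaining cases were settled recently in \cite{OAI26}; see also \cite{Tev26} and \cite{Ito26}.

In all these results the points are \emph{very general}. Each $m$ excludes a proper subvariety of the configuration space, and the proofs give no control over the union of these subvarieties. A priori this union might be dense. It might even contain all configurations with algebraic coordinates apart from those in a proper subvariety. Ro\'e and Supino \cite[Open Problem 1.13]{RoeSup17} asked whether, for $r=k^2$, finitely many $m$ suffice. The underlying question is whether nefness of a line bundle is an open condition in families of complex varieties. The standard result gives only the complement of countably many subvarieties \cite[Proposition 1.4.14]{PAG}, and for $\R$-divisors Lesieutre \cite{Les14} showed that Zariski openness fails.

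We consider here the whole sequence
$$\alpha(Z)<\alpha(2Z)<\alpha(3Z)<\dots$$
for sets $Z$ which are not assumed to be very general. Bocci and Chiantini \cite{BocChi11}, and then Dumnicki, Szemberg and Tutaj-Gasi\'nska \cite{DST13}, showed that the slowest growth of this sequence forces $Z$ into very special positions. We look at the opposite end, and prove that for $k^2$ points the fastest possible growth can be stable under all small motions of the points.

By a \emph{Lefschetz pencil} of degree $k$ we mean a pencil of plane curves with $k^2$ distinct base points, each member of which is smooth or has a single singular point, an ordinary node. A general pencil has these properties.

\begin{maintheorem}
Let $k\geq3$ and let $Z_0$ be the base locus of a Lefschetz pencil of degree $k$. Then $Z_0$ has a neighbourhood $U$ in $(\P^2)^{k^2}$, in the classical topology, such that for \emph{every} $Z=(P_1,\dots,P_{k^2})\in U$
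\begin{itemize}
\item[i)] all plane curves $C$ satisfy $\sum_i\mult_{P_i}C\leq k\deg C$;
\item[ii)] $km\leq\alpha(mZ)\leq km+\lfloor k/2\rfloor-1$ for all $m\geq1$.
\end{itemize}
Moreover, i) and ii) hold for a positive proportion of all configurations of $k^2$ points with integer coordinates.
\end{maintheorem}

This is Theorem \ref{thm:plane} together with Corollary \ref{cor:integer}. It follows from Theorem \ref{thm:open}, which says that in an arbitrary smooth family of projective surfaces nefness is open, in the classical topology, at the fibre class of a Lefschetz fibration. The same theorem gives open sets of configurations with maximal Seshadri constant on every polarized surface (Corollary \ref{cor:seshadri}).

The proof compares two numbers. Suppose that a curve on a nearby surface has the degree of $t$ fibres and meets the fibre class negatively. The Hodge index theorem shows that its self-intersection is at most $-2t$. On the other hand, such curves accumulate on the fibration, and a count of their branch points shows that the self-intersection is asymptotically at least $-\frac32t$.

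Counting unbranched sheets over small squares goes back to Ahlfors \cite{Ahl35}. It is the basic tool in the theory of laminar currents of Bedford, Lyubich and Smillie \cite{BLS93} and Dujardin \cite{Duj03}, where bounds on singularities are also used to keep sheets from crossing. For curves on a \emph{fixed} fibred surface, a sharp lower bound for the genus is given by the $(1+\varepsilon)$-theorem of Yamanoi and McQuillan \cite{Yam04}, \cite{Gas09}. That theorem does not apply here, since our curves lie on deformations of the surface which need not carry any fibration.

\begin{mainremark}
The Theorem does not solve the problem of Ro\'e and Supino in full. We obtain a classical open set rather than a Zariski open one, we do not estimate its size, and we prove the non-strict inequality (equality holds at $Z_0$). We also do not obtain an open set on which \eqref{eq:nagata} holds when $r$ is not a square, see Remark \ref{rem:limits}.
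\end{mainremark}

All varieties are defined over $\C$. Unless stated otherwise, topological terms refer to the classical topology.

\section{Initial degrees and nef divisors}

Let $Z=\{P_1,\dots,P_{k^2}\}\subset\P^2$ and let $X_Z$ be the blow-up of the plane in $Z$. We write $H$ for the pull-back of a line and $E_i$ for the exceptional curves, and we put
$$L=kH-E_1-\dots-E_{k^2}.$$
Then $L^2=0$, and statement i) of the Theorem says exactly that $L$ is nef. If $Z$ is the base locus of a pencil of degree $k$, then $L$ is the class of a fibre of the induced morphism $X_Z\to\P^1$.

It costs nothing to work with more general surfaces. We call a morphism $f\colon X\to Y$ from a smooth projective surface onto a smooth curve a \emph{Lefschetz fibration} if every fibre $F_y$ is reduced and irreducible, and is either smooth or has exactly one singular point, an ordinary node.

\begin{setting}\label{setting}
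Let $B$ be a smooth variety with a marked point $0$, and let $\calx\subset\P^N\times B$ be a smooth family of connected projective surfaces $X_s$, $s\in B$. Let $A$ be the hyperplane class and let $L$ be a line bundle on $\calx$. We assume that $X=X_0$ carries a Lefschetz fibration $f\colon X\to Y$, and that $L|_X$ is numerically equivalent to a fibre $F$. We put
$$a=A\cdot F,\qquad \kappa=K_X\cdot F,$$
and we denote by $\Sigma\subset Y$ the finite set of points with nodal fibres. For a curve $C\subset X_s$ we write
$$t(C)=\frac{A\cdot C}{a}.$$
\end{setting}

The following simple observation is the only place where we use that $L$ is an integral class. It shows that a curve which violates nefness is negative in proportion to its degree.

\begin{lemma}\label{lem:hodge}
If $C\subset X_s$ is a curve with $L\cdot C<0$, then $C^2\leq-2\,t(C)$.
\end{lemma}

\begin{proof}
On $X_s$ we have $L^2=0$ and $A\cdot L=a$. Hence $A\cdot(C-tL)=0$ for $t=t(C)$, and the Hodge index theorem gives $(C-tL)^2\leq0$. Thus $C^2\leq 2t\,(L\cdot C)\leq-2t$.
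\end{proof}

We write $[C]$ for the current of integration over a curve $C$. Apart from the weak compactness of positive currents of bounded mass, we need two classical facts.

\begin{itemize}
\item[(S)] \emph{The support theorem} \cite[Chapter III, \S2]{Dem}. A closed positive $(1,1)$-current on a smooth surface which is supported on finitely many irreducible curves is a non-negative linear combination of their currents of integration.
\item[(B)] \emph{Bishop's theorem} \cite[\S15.5 and \S16.1]{Chi89}. Let $D_j$ be closed analytic curves of bounded area in a K\"ahler manifold $W$, and suppose that $[D_j]$ converges weakly to $S$. Then $S$ is an effective analytic $1$-cycle. Moreover, every accumulation point in $W$ of a sequence $q_j\in D_j$ lies on the support of $S$.
\end{itemize}

\section{Curves close to a fibration}

Throughout this section we work in Setting \ref{setting}. We consider a sequence $s_n\to0$ in $B$ and reduced irreducible curves $C_n\subset X_{s_n}$. We write $t_n=t(C_n)$ and we assume that
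\begin{equation}\label{eq:assumption}
\limsup_{n\to\infty}\frac{L\cdot C_n}{t_n}\leq0.
\end{equation}
Let $g_n$ be the geometric genus of $C_n$, and let $\delta_n$ be the sum of the $\delta$-invariants of its singular points. With $K$ denoting the relative canonical class, adjunction reads
\begin{equation}\label{eq:adjunction}
2g_n-2+2\delta_n=K\cdot C_n+C_n^2.
\end{equation}

We show first that the curves $C_n$ accumulate on the fibres of $f$.

\begin{lemma}\label{lem:limit}
After passing to a subsequence, there is a probability measure $\mu$ on $Y$ such that
$$T_n:=\frac1{t_n}[C_n]\longrightarrow T:=\int_Y[F_y]\,d\mu(y)$$
weakly on $\calx$. In particular $L\cdot C_n/t_n\to0$ and $K\cdot C_n/t_n\to\kappa$.
\end{lemma}

\begin{proof}
The $T_n$ are closed positive currents of degree $a$, supported in a fixed compact subset of $\calx$. So a subsequence converges to a closed positive current $T$. If a $2$-form on $\calx$ restricts to zero on $X$, then its restrictions to $X_{s_n}$ tend to zero uniformly, and $T$ vanishes on it. Hence $T$ is a closed positive $(1,1)$-current on $X$.

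Let $\omega$ be a positive area form on $Y$ of total area $1$. The semipositive form $f^*\omega$ represents the class of $L|_X$, so that
$$0\leq\int_XT\wedge f^*\omega=\lim_{n\to\infty}\frac{L\cdot C_n}{t_n}\leq0.$$
Thus $T\wedge f^*\omega=0$. Near a point of a smooth fibre choose coordinates $(z_1,z_2)$ in which $f$ is given by $z_2$, and write $T=i\sum T_{j\bar l}\,dz_j\wedge d\bar z_l$. We have just seen that $T_{1\bar1}=0$. Positivity gives $T_{1\bar2}=T_{2\bar1}=0$, and closedness shows that $T_{2\bar2}$ does not depend on $z_1$. So $T$ is locally the pull-back of a positive measure on $Y$. The fibres are connected, hence these local measures agree. Therefore $T=\int[F_y]\,d\mu_0(y)$ over $Y\setminus\Sigma$, for a finite positive measure $\mu_0$ on $Y\setminus\Sigma$.

The difference $T-\int[F_y]\,d\mu_0(y)$ is closed, positive and supported on the nodal fibres. These are irreducible, so by (S) it is a non-negative combination of the currents $[F_y]$ with $y\in\Sigma$. This defines $\mu$, and $A\cdot T=a$ gives $\mu(Y)=1$. The last assertion follows by integrating curvature forms of $L$ and $K$.
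\end{proof}

From now on we keep this subsequence. We are going to estimate $g_n$ by projecting to a line. A linear subspace $\Lambda\subset\P^N$ of codimension $2$ defines a projection $p\colon\P^N\setminus\Lambda\to\P^1$. If $\Lambda\cap F_y=\emptyset$, then $p$ induces a map of degree $a$ from the normalization of $F_y$ to $\P^1$. We call its critical values the \emph{branch values of $F_y$}. By the Riemann--Hurwitz formula, the total ramification of this map is
\begin{equation}\label{eq:class}
c_y=\begin{cases}\kappa+2a&\mbox{for } y\notin\Sigma,\\ \kappa+2a-2&\mbox{for } y\in\Sigma.\end{cases}
\end{equation}
We say that $y$ is \emph{good} for $\Lambda$ if $\Lambda\cap F_y=\emptyset$, the curve $F_y$ has $c_y$ distinct branch values, and, when $y\in\Sigma$, the image of the node is not one of them.

\begin{lemma}\label{lem:projection}
One can choose $\Lambda$ so that it is disjoint from all $C_n$, it meets $X$ in a finite set, and all $y\in\Sigma$ as well as $\mu$-almost all $y\in Y$ are good.
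\end{lemma}

\begin{proof}
A fixed $y$ is good for a general $\Lambda$. This is clear if $F_y$ is a line. Otherwise, the hyperplanes containing a tangent line of $F_y$ form an irreducible hypersurface in the dual space. By biduality, a general such hyperplane is simply tangent at exactly one point and does not pass through the node. The remaining tangent hyperplanes form a set of codimension at least $2$, which a general pencil avoids.

The set of pairs $(y,\Lambda)$ with $y$ good for $\Lambda$ is constructible. By Fubini's theorem, for Lebesgue almost every $\Lambda$, the points $y$ which are not good have $\mu$-measure zero. The other requirements exclude only countably many proper subvarieties of the Grassmannian.
\end{proof}

Fix such a $\Lambda$. Let $\widetilde\P$ be the blow-up of $\P^N$ along $\Lambda$, so that $p\colon\widetilde\P\to\P^1$ is a morphism, and fix a K\"ahler metric on $\widetilde\P$. We regard curves disjoint from $\Lambda$ as curves in $\widetilde\P$. Their area is a fixed multiple of their degree, and we scale the metric so that it equals the degree. Then $T_n$ and $T$ are currents of mass $a$ on $\widetilde\P$, and
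\begin{equation}\label{eq:upstairs}
T_n\longrightarrow T\quad\mbox{ on }\widetilde\P.
\end{equation}
Indeed, any limit of the $T_n$ on $\widetilde\P$ has mass $a$ and agrees with $T$ outside the exceptional divisor, and $T$ already has mass $a$ there.

Let $\Delta\subset\C\subset\P^1$ be an open square in some affine coordinate $x$, and let $W=p^{-1}(\Delta)\subset\widetilde\P$. By a \emph{graph} we mean the image of a holomorphic section of $W\to\Delta$. Let $G_n(\Delta)$ be the number of graphs contained in $C_n$. We define two disjoint subsets of $Y$:
\begin{align*}
V_\Delta&=\{\,y \mbox{ good}:\ \Delta\mbox{ contains a branch value of }F_y\,\},\\
\Sigma_\Delta&=\{\,y\in\Sigma\setminus V_\Delta:\ \mbox{the node of $F_y$ lies over }\Delta\,\}.
\end{align*}
The next lemma is the heart of the proof. A branch point of a fibre spoils two sheets. A node spoils one, because the curves $C_n$ have too few singular points to follow both of its branches.

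\begin{lemma}\label{lem:graphs}
Assume that $t_n\to\infty$ and $\delta_n=O(t_n)$. Then
$$\limsup_{n\to\infty}\frac{G_n(\Delta)}{t_n}\leq a-2\mu(V_\Delta)-\mu(\Sigma_\Delta).$$
\end{lemma}

\begin{proof}
Fix $M>0$. Since $C_n$ has area $at_n$, at most $at_n/M$ of its graphs have area greater than $M$. As $M$ is arbitrary, it is enough to prove the bound for the number of graphs of area at most $M$.

Let $\calk$ be the weak closure of the set of currents $[\Gamma]$ on $W$, where $\Gamma$ runs over all graphs of area at most $M$. This is a compact metrizable space. By (B), its elements are effective analytic cycles. They have degree one over $\Delta$, since $W\to\Delta$ is proper. Let $\nu_n$ be the measure on $\calk$ which gives weight $1/t_n$ to each graph of area at most $M$ contained in $C_n$. Its total mass is at most $a$. We pass to a subsequence along which $\nu_n(\calk)$ tends to its upper limit and $\nu_n$ converges weakly to a measure $\nu$. We have to show that
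\begin{equation}\label{eq:goal}
\nu(\calk)\leq a-2\mu(V_\Delta)-\mu(\Sigma_\Delta).
\end{equation}
For each $n$, the current $T_n-\int S\,d\nu_n(S)$ is positive on $W$. By \eqref{eq:upstairs} we obtain in the limit
\begin{equation}\label{eq:domination}
\int_\calk S\,d\nu(S)\leq T\quad\mbox{ on }W.
\end{equation}

\medskip\noindent
\textbf{Step 1. Almost every $S$ is a graph contained in a fibre of $f$.}

Let $X^\circ\subset\widetilde\P$ be the complement in $X$ of the finitely many fibres meeting $\Lambda$. The current $T$ has no mass outside $X^\circ$. By \eqref{eq:domination}, the same holds for $\nu$-almost every $S$. Each component of such an $S$ then lies in $X^\circ$, except possibly for a discrete set of points.

Near a point of $X^\circ\cap W$, extend $f$ to a holomorphic map $\tilde f$ on an open subset of $W$, and let $\chi\geq0$ be a cut-off function supported there. The current $T$ vanishes on the semipositive form $\chi\tilde f^*\omega$, hence so does almost every $S$. Countably many of the sets $\{\chi>0\}$ cover $X^\circ\cap W$. It follows that, for almost every $S$, each component of $S$ lies in a fibre $F_y\subset X^\circ$.

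The map $p$ is finite on such a fibre, so each component has positive degree over $\Delta$. The total degree is one. Thus $S$ consists of a single component, with multiplicity one, and this component is a graph.

\medskip\noindent
\textbf{Step 2. At a node, one of the two branches carries no mass.}

Let $y\in\Sigma_\Delta$ and let $q$ be the node of $F_y$. The normalization of $F_y$ is a trivial covering over $\Delta$, so the two branches at $q$ extend to distinct graphs $\Gamma'$ and $\Gamma''$. We claim that $[\Gamma']$ and $[\Gamma'']$ are not both atoms of $\nu$.

Suppose that they are. Since $p|_X$ is a submersion at $q$, there are local coordinates $(x,z,s)$ on $\calx$ near $q$, where $x=p$ and $s$ is a system of coordinates on $B$. In these coordinates the two graphs are given by $s=0$ and by $z=u'(x)$ and $z=u''(x)$ respectively, for two different holomorphic functions $u'$ and $u''$ which agree at $p(q)$. Choose a small closed disc $D\subset\Delta$ centred at $p(q)$ and a number $\eta>0$ such that $|u'-u''|>2\eta$ on $\partial D$.

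If graphs of bounded area converge as currents to a graph, then by (B) and the properness of $p$ they converge uniformly over $D$. Hence there are disjoint open neighbourhoods $\calu'$ of $[\Gamma']$ and $\calu''$ of $[\Gamma'']$ in $\calk$ with the following property. For large $n$, every graph in $C_n$ which belongs to $\calu'$ is given over $D$ by
$$s=s_n,\quad z=u(x),\qquad\mbox{with } |u-u'|<\eta,$$
and similarly for $\calu''$ and $u''$. By Rouch\'e's theorem, every graph of the first kind meets every graph of the second kind.

Now $\liminf\nu_n(\calu')\geq\nu(\calu')>0$, and likewise for $\calu''$. So there is an $\varepsilon>0$ such that $C_n$ contains at least $\varepsilon t_n^2$ pairs of intersecting graphs for large $n$. Each pair gives two distinct branches of $C_n$ at a singular point, and these two branches determine the pair. A singular point with $b$ branches on a smooth surface has $\delta$-invariant at least $\binom b2$. Therefore $\delta_n\geq\varepsilon t_n^2$, which contradicts our assumptions.

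For each $y\in\Sigma_\Delta$ we can thus choose a graph $\Gamma_y\subset F_y$ which is not an atom of $\nu$.

\medskip\noindent
\textbf{Step 3. The count.}

Let $\calk'\subset\calk$ be a compact set consisting of graphs which are contained in fibres in $X^\circ$ and are different from the finitely many $\Gamma_y$. By Steps 1 and 2 and inner regularity, $\nu(\calk')$ can be made arbitrarily close to $\nu(\calk)$. The union $\Omega$ of the graphs in $\calk'$ is closed in $W$, again by (B). Let $\lambda$ be the Euclidean area form on $\Delta$, scaled to have total area $1$. We multiply \eqref{eq:domination} by $p^*\lambda$ and evaluate the resulting measures on $\Omega$. This gives
$$\nu(\calk')\leq\int_Y\Big(\int_{F_y\cap\Omega}p^*\lambda\Big)\,d\mu(y).$$
Let $y$ be good. Distinct fibres are disjoint, so the inner integral is the number of graphs from $\calk'$ contained in $F_y$. This number is at most $a$. For $y\in V_\Delta$ it is at most $a-2$, since a ramification point of the normalization lies on a component of degree at least $2$ over $\Delta$. For $y\in\Sigma_\Delta$ it is at most $a-1$, since $\Gamma_y$ has been left out. This proves \eqref{eq:goal}.
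\end{proof}

We can now bound the negativity of curves close to a Lefschetz fibration, uniformly in the deformation.

\begin{theorem}\label{thm:negativity}
In Setting \ref{setting}, let $s_n\to0$ and let $C_n\subset X_{s_n}$ be reduced irreducible curves satisfying \eqref{eq:assumption}, with $t_n\to\infty$. Then
$$\liminf_{n\to\infty}\frac{C_n^2}{t_n}\geq-\frac32.$$
\end{theorem}

\begin{proof}
Suppose that the statement fails. After passing to a subsequence, there is an $\eta>0$ with
\begin{equation}\label{eq:contrary}
C_n^2\leq-\Big(\frac32+\eta\Big)t_n\qquad\mbox{for all }n.
\end{equation}
We apply Lemmas \ref{lem:limit} and \ref{lem:projection}. By \eqref{eq:adjunction} we have $2\delta_n\leq K\cdot C_n+2=O(t_n)$, so Lemma \ref{lem:graphs} is available.

The projection $p$ has degree $at_n$ on the normalization of $C_n$, and its total ramification is
\begin{equation}\label{eq:hurwitz}
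R_n=2g_n-2+2at_n.
\end{equation}
Let $R_n(\Delta)$ be the part of the ramification lying over a square $\Delta$. The components of degree one of the preimage of $\Delta$ in the normalization correspond to the graphs in $C_n$. A component of degree $e\geq2$ is a connected branched covering of a disc, so it carries ramification at least $e-1\geq e/2$. Hence $R_n(\Delta)\geq\frac12\big(at_n-G_n(\Delta)\big)$, and Lemma \ref{lem:graphs} gives
\begin{equation}\label{eq:local}
\liminf_{n\to\infty}\frac{R_n(\Delta)}{t_n}\geq\mu(V_\Delta)+\frac12\mu(\Sigma_\Delta).
\end{equation}

It remains to sum over a fine grid. Let $\beta$ be the finite measure on $\P^1$ obtained by integrating, with respect to $\mu$, the counting measures of the branch values of the fibres. Choose the coordinate $x$ so that $\infty$ is neither an atom of $\beta$ nor the image of a node. Only countably many horizontal or vertical lines in $\C$ have positive $\beta$-measure. After a translation we may therefore assume that all lines of all dyadic grids have $\beta$-measure zero and avoid the images of the nodes.

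Let $\mathcal Q_j$ be the set of open dyadic squares of side $2^{-j}$. Summing \eqref{eq:local} over finite subsets of $\mathcal Q_j$ and taking the supremum, we get
$$\liminf_{n\to\infty}\frac{R_n}{t_n}\geq\int_Y\#\{\Delta\in\mathcal Q_j:\ y\in V_\Delta\}\,d\mu(y)+\frac12\sum_{\Delta\in\mathcal Q_j}\mu(\Sigma_\Delta).$$
For almost every $y$, the $c_y$ branch values of $F_y$ lie in different squares once $j$ is large. For large $j$, also every $y\in\Sigma$ belongs to exactly one $\Sigma_\Delta$, because the image of its node is not a branch value. Fatou's lemma and \eqref{eq:class} now yield
$$\liminf_{n\to\infty}\frac{R_n}{t_n}\geq\int_Yc_y\,d\mu(y)+\frac12\mu(\Sigma)=\kappa+2a-\frac32\mu(\Sigma)\geq\kappa+2a-\frac32.$$
By \eqref{eq:adjunction} and \eqref{eq:hurwitz} we have $C_n^2\geq R_n-2at_n-K\cdot C_n$. Since $K\cdot C_n/t_n\to\kappa$, it follows that $\liminf C_n^2/t_n\geq-\frac32$. This contradicts \eqref{eq:contrary}.
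\end{proof}

Comparing this bound with Lemma \ref{lem:hodge}, we obtain the openness of nefness.

\begin{theorem}\label{thm:open}
In Setting \ref{setting}, there is a neighbourhood $U$ of $0$ in $B$ such that $L|_{X_s}$ is nef for every $s\in U$.
\end{theorem}

\begin{proof}
Otherwise there are points $s_n\to0$ and reduced irreducible curves $C_n\subset X_{s_n}$ with $L\cdot C_n\leq-1$. Condition \eqref{eq:assumption} holds, so by Lemma \ref{lem:limit} we may assume that $L\cdot C_n/t_n\to0$. This forces $t_n\to\infty$. Lemma \ref{lem:hodge} gives $C_n^2/t_n\leq-2$ for all $n$, which is impossible by Theorem \ref{thm:negativity}.
\end{proof}

\section{Configurations close to a complete intersection}

We return to points in the plane.

\begin{theorem}\label{thm:plane}
Let $k\geq3$ and let $Z_0$ be the base locus of a Lefschetz pencil of degree $k$. For every $Z=(P_1,\dots,P_{k^2})$ in some neighbourhood of $Z_0$ and for every plane curve $C$ we have
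$$\sum_{i=1}^{k^2}\mult_{P_i}C\leq k\deg C.$$
Consequently $km\leq\alpha(mZ)\leq km+\lfloor k/2\rfloor-1$ for all $m\geq1$.
\end{theorem}

\begin{proof}
Let $B\subset(\P^2)^{k^2}$ be the space of tuples of distinct points, with marked point $Z_0$. Let $\calx\to B$ be the family of blow-ups $X_Z$, and let $L=kH-\sum E_i$. After shrinking $B$, this family embeds in some $\P^N\times B$.

The $k^2$ base points of the pencil are distinct, so any two members meet transversally in them. Hence the pencil defines a morphism $X_{Z_0}\to\P^1$ whose fibres have class $L$ and are isomorphic to the members. These are irreducible. Indeed, a splitting $D_1+D_2$ of a member, whose only singularity is a node, would have $D_1\cdot D_2=1$, and this forces $k=2$. So we are in Setting \ref{setting}, and $L$ is nef on $X_Z$ for all $Z$ near $Z_0$ by Theorem \ref{thm:open}. Intersecting $L$ with the strict transform of $C$ gives the first claim, and with it $\alpha(mZ)\geq km$.

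For the upper bound, put $e=\lfloor k/2\rfloor-1$. Then $2e+3\geq k$, so that
$$(km+e+1)(km+e+2)>k^2m^2+k^2m.$$
Thus the dimension of the space of forms of degree $km+e$ exceeds the number $k^2\binom{m+1}2$ of conditions imposed by $mZ$.
\end{proof}

Unlike the complement of countably many subvarieties, an open set which contains real configurations necessarily contains many rational ones.

\begin{corollary}\label{cor:integer}
Let $k\geq3$. There is a constant $c_k>0$ with the following property. For all large $h$, the conclusions of Theorem \ref{thm:plane} hold for a proportion of at least $c_k$ of all $k^2$-tuples of points with integer coordinates in $[-h,h]^2$. In particular, the configurations defined over $\Q$ which satisfy them are Zariski dense in $(\P^2)^{k^2}$.
\end{corollary}

\begin{proof}
Let $\phi$ be a real polynomial of degree $k$ with $k$ distinct roots in $(-1,1)$. The curves $\phi(x)=0$ and $\phi(y)=0$ meet transversally in $k^2$ real points of $(-1,1)^2$. This remains true after a small real perturbation of the two equations. The pairs of forms which span a Lefschetz pencil contain a non-empty Zariski open set, so some such perturbation spans a Lefschetz pencil. By Theorem \ref{thm:plane}, the conclusions then hold on a non-empty open box $Q\subset(-1,1)^{2k^2}$.

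They are invariant under dilations, so they hold for all integer tuples in $hQ$. The proportion of these tuples tends to $2^{-2k^2}\operatorname{vol}(Q)>0$. Finally, the rational points of $Q$ are Zariski dense.
\end{proof}

In \cite{DST13}, sixteen very general points serve to show that growth at the rate $4$ does not force a set to lie on a quartic. The next example shows that, for the asymptotic rate, no genericity beyond an open condition is needed.

\begin{example}
Let $k\geq4$. Then $k^2\geq\binom{k+2}2$, so the configurations lying on a curve of degree $k$ form a proper subvariety. Removing it from the neighbourhood in Theorem \ref{thm:plane}, we get a non-empty open set of configurations $Z$ with
$$\alpha(Z)>k\qquad\mbox{and}\qquad\big|\alpha(mZ)-\alpha(nZ)-k(m-n)\big|\leq\lfloor k/2\rfloor-1\quad\mbox{for all }m,n\geq1.$$
For $k=4$ and $k=5$, every $\alpha(mZ)$ equals $km$ or $km+1$.
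\end{example}

The argument applies on any surface. Let $S$ be a smooth projective surface, let $D$ be an ample divisor and let $Z=\{P_1,\dots,P_r\}\subset S$. The Seshadri constant $\varepsilon(D;Z)$ is the infimum of the quotients $D\cdot C/\sum_i\mult_{P_i}C$ over all curves $C$ meeting $Z$. It never exceeds $\sqrt{D^2/r}$.

\begin{corollary}\label{cor:seshadri}
Let $k\geq3$ be such that $kD$ is very ample, and let $r=k^2D^2$. Then
$$\varepsilon(D;Z)=\sqrt{D^2/r}$$
for every $Z$ in a non-empty open subset of $S^r$.
\end{corollary}

\begin{proof}
A general pencil in $|kD|$ has $r$ distinct base points, and its members have at most one singular point, an ordinary node \cite[Section 2.1]{Voi03}. If a member splits as $D_1+D_2$, then the Hodge index theorem gives
$$D_1\cdot D_2\geq\frac{(kD\cdot D_1)(kD\cdot D_2)}{kD\cdot D_1+kD\cdot D_2}\geq\frac k2>1,$$
which is impossible for a curve with a single node. So the pencil becomes a Lefschetz fibration on the blow-up of its base locus $Z_0$. By Theorem \ref{thm:open}, the class $kD-\sum E_i$ is nef on the blow-up of $S$ in any $Z$ near $Z_0$. This means that $\varepsilon(D;Z)\geq1/k=\sqrt{D^2/r}$.
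\end{proof}

\begin{remark}\label{rem:limits}
The proof rests on the gap between the constants $2$ and $\frac32$, and this explains both of its restrictions. If a fibre has two nodes, our count gives $3$ in place of $\frac32$, so we do not know whether every complete intersection is an interior point of the locus where \eqref{eq:nagata} holds. If $r$ is not a square, the class $\sqrt r\,H-\sum E_i$ is irrational. A negative intersection number with it is then not bounded away from zero, and the proof of Lemma \ref{lem:hodge} gives no bound proportional to the degree.
\end{remark}

\end{document}
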